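\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Boundary weight doubles of arbitrary rank]{Classification of the
$E_0$-semigroups obtained from boundary weight doubles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal unital $q$-positive map $\phi$ on $B(K)$ and a type II Powers weight
$\nu$ induce an $E_0$-semigroup of type II$_0$. Jankowski classified these up
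to cocycle conjugacy when $K$ is finite dimensional, $\phi$ has rank one, and
$\nu$ is a fixed weight given by one function. We classify all of them, both up
to cocycle conjugacy and up to conjugacy: $K$ is any separable Hilbert space,
$\phi$ may have infinite rank, and the weights are arbitrary. The invariant of
$\phi$ is a product system over a countable set whose points are labelled by
eigenvalue lists. As a consequence, each type II Powers weight gives an
embedding of the class of all $E_0$-semigroups into those of type II$_0$ which
preserves and reflects both conjugacy and cocycle conjugacy.
\end{abstract}

\maketitle

\section{Introduction}
An $E_0$-semigroup is a one-parameter semigroup of unital normal
$*$-endomorphisms of $B(H)$ with weakly continuous orbits. It is spatial if it
is intertwined by a continuous semigroup of isometries, called a unit. Those
which are generated by their units are of type I, and they are classified up to
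cocycle conjugacy by their index (\cite{arvbook}). The other spatial ones are
of type II, and of type II$_0$ if the unit is unique up to scalars. Powers
showed in \cite{P1} that, up to cocycle conjugacy, spatial $E_0$-semigroups can
be built from $q$-weight maps over a separable Hilbert space $K$.

Boundary weight doubles, introduced in \cite{J1}, give explicit $q$-weight maps
$\phi\otimes\nu$. Here $\phi$ is a unital $q$-positive map on $B(K)$ and $\nu$
is a type II Powers weight. The case $K=\C$ is treated in \cite{P2} and
\cite{APP}. The main theorem of \cite{J3} concerns rank one maps $\phi$ on
$M_n(\C)$ and $\psi$ on $M_{n'}(\C)$, and a weight $\nu$ given by a single
function. It says that $(\phi,\nu)$ and $(\psi,\nu)$ induce cocycle conjugate
$E_0$-semigroups exactly when $n=n'$ and $\phi$ is conjugate to $\psi$.
Jankowski and Markiewicz (\cite{JM}) showed that these $E_0$-semigroups are
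then conjugate, and they treated invertible $q$-pure maps with an arbitrary
weight. They defined $q$-positivity for infinite dimensional $K$, but left that
case for future work. Jankowski, Markiewicz and Powers (\cite{JMP1},
\cite{JMP2}) later classified the $q$-pure $q$-weight maps over finite
dimensional spaces.

We compare arbitrary doubles $(\phi,\nu)$ and $(\psi,\eta)$, with no assumption
on dimension, rank or purity. A unital $q$-positive map is the resolvent
$\int_0^\infty e^{-s}T_s\,ds$ of a Markov semigroup $T$, which may be
discontinuous at $s=0$. This semigroup factors through a direct sum of type I
factors indexed by a countable set $V$, and each $v\in V$ carries a normal
state $\rho_v$ (Proposition \ref{structure}). We obtain a product system
$E^\phi$ of matrices of Hilbert spaces, labelled by the eigenvalue lists of the
$\rho_v$. There are three main results. First, every nonzero $q$-corner between
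two doubles comes from a corner between their Markov semigroups, after a linear
change of time (Proposition \ref{normalform}). Second, the doubles induce
cocycle conjugate $E_0$-semigroups if and only if, for some $c>0$, we have
$(E^\phi_s)\cong(E^\psi_{cs})$ and the functions defining $\nu$ and $c\eta$
agree modulo $L^2$ in the sense of Definition \ref{matched} (Theorem
\ref{main}). Third, the $E_0$-semigroups are conjugate if and only if $\eta$ is
a modulation of $\nu$ and the product systems are isomorphic together with
their dilation spaces (Theorem \ref{conj}). The theorem of \cite{J3} is a
special case of Corollary \ref{idem}. In infinite rank the product system
cannot be replaced by a coarser invariant, since every $E_0$-semigroup, of any
type, can be recovered from a double (Corollary \ref{embed}). We do not treat
$q$-weight maps which are not doubles.

Some ingredients have precedents. Our map $L$ extends the limit map $L_\phi$ of
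\cite{J2} and is related to the boundary expectations of \cite{JMP1}. Lemma
\ref{limits} uses limits of the kind that produce subordinates in
\cite[Section 2]{JMP2}, and the quantity \eqref{d} appears for $K=\C$ in
\cite{APP}. The idea of obtaining a type II$_0$ product system by running
another product system along a random clock is due to Liebscher
(\cite[Section 6.4]{L}), although we do not use his construction.

\section{Background}

\subsection{Completely positive and $q$-positive maps}
The spaces $K$ and $K'$ are separable and nonzero, and all maps between von
Neumann algebras are normal. We abbreviate ``completely positive'' to CP, write
$\Psi_1\le\Psi$ if $\Psi-\Psi_1$ is CP, and put $\Ad y(A)=yAy^*$. For a normal
functional $\tau$ we write $\tau\Psi=\tau\circ\Psi$. We say $\Psi_n\to\Psi$
\emph{strongly} if $\|\tau\Psi_n-\tau\Psi\|\to0$ for all $\tau$. Compositions
of strongly convergent sequences converge strongly.

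\begin{defn}
A map $\phi:B(K)\to B(K)$ is \emph{$q$-positive} if $I+p\phi$ is invertible and
$\phi(I+p\phi)^{-1}$ is CP for every $p\ge0$.
\end{defn}

A \emph{block map} is a map of the form
\[
[\Psi,\gamma,\Psi']:\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}
\mapsto\begin{pmatrix}\Psi(A_{11})&\gamma(A_{12})\\
\gamma(A_{21}^*)^*&\Psi'(A_{22})\end{pmatrix}.
\]
We call $\gamma$ its corner. If the block map is CP, then $\gamma$ is a
\emph{corner from $\Psi$ to $\Psi'$}. The next lemma is Arveson's
Radon--Nikodym theorem \cite[Theorem 1.4.2]{arv}, applied to the dominating map
$2[\Psi,0,\Psi']$ (compare \cite[Lemma 3.5]{J1}).

\begin{lem}\label{RN}
Let $\Psi=W^*(\,\cdot\otimes I_N)W$ and $\Psi'=W'^*(\,\cdot\otimes I_{N'})W'$
be minimal Stinespring representations. The CP maps $[\Psi_1,\gamma,\Psi_1']$
with $\Psi_1\le\Psi$ and $\Psi_1'\le\Psi'$ correspond bijectively to the
positive operators
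$\left(\begin{smallmatrix}A&C\\C^*&A'\end{smallmatrix}\right)$ on $N\oplus N'$
with $A\le I$ and $A'\le I$, through
\[
\Psi_1=W^*(\,\cdot\otimes A)W,\qquad \gamma=W^*(\,\cdot\otimes C)W',\qquad
\Psi_1'=W'^*(\,\cdot\otimes A')W'.
\]
If $C$ is unitary, then $A=I$ and $A'=I$.
\end{lem}

\subsection{$E_0$-semigroups and $CP$-flows}
Two $E_0$-semigroups are \emph{conjugate} if a $*$-isomorphism intertwines
them. We say $\alpha$ and $\beta$ are \emph{cocycle conjugate} if $\beta$ is
conjugate to $\Ad w_t\circ\alpha_t$ for a strongly continuous family of
unitaries with $w_{s+t}=w_s\alpha_s(w_t)$.

Let $U_t$ be the right shift on $H=K\otimes L^2(0,\infty)$. A \emph{$CP$-flow}
over $K$ is a continuous semigroup $(\alpha_t)_{t\ge0}$ of CP contractions of
$B(H)$ with $\alpha_t(A)U_t=U_tA$. A unital $CP$-flow has a minimal dilation to
an $E_0$-semigroup $\alpha^d$, unique up to conjugacy (\cite{Bhat}).

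We identify functions of $x\in(0,\infty)$ with multiplication operators. For
$0<t\le\infty$, put
\[
\Lambda=e^{-x},\qquad \Lambda_t=e^{-x}1_{(t,\infty)},\qquad
g_t=1-\Lambda+\Lambda_t .
\]
Thus $g_\infty=1-\Lambda$, and $g_t$ increases to $1$ as $t\to0$. Let
$\mathfrak A(H)=g_\infty^{1/2}B(H)g_\infty^{1/2}$. Normality, positivity, norms
and limits of maps on $\mathfrak A(H)$ refer to their compositions with
$\Ad g_\infty^{1/2}$. For $\omega:\mathfrak A(H)\to B(K)$ we write
\[
\omega[g](B)=\omega(B\otimes g),\qquad \omega|_t=\omega\circ\Ad 1_{(t,\infty)}.
\]
A CP map $\omega$ is a \emph{$q$-weight map} if, for all $t>0$, the map
$I+\omega[\Lambda_t]$ is invertible and
$\pi_t=(I+\omega[\Lambda_t])^{-1}\omega|_t$ is a CP contraction. We write
$\omega_1\le_q\omega$ if the corresponding maps $\pi_t$ are ordered for all
$t$. If $\Omega=[\omega,\ell,\omega']$ is a $q$-weight map over $K\oplus K'$,
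then $\ell$ is a \emph{$q$-corner} from $\omega$ to $\omega'$. It is
\emph{hyper maximal} if $\Omega$ is the only block $q$-weight map
$\Omega_1\le_q\Omega$ with corner $\ell$.

We use the following results of Powers (\cite[Section 4]{P1}; see
\cite[Section 2]{JMP1} and \cite[Section 1]{JMP2} for this formulation).

\begin{thm}\label{powers}
Let $J(A)=\int_0^\infty e^{-t}U_tAU_t^*\,dt$. The formula
\begin{equation}\label{res}
\int_0^\infty e^{-t}\alpha_t(A)\,dt=J(A)+\omega(J(A))\otimes\Lambda
\end{equation}
gives an order isomorphism between $CP$-flows and $q$-weight maps, under which
block maps correspond to block maps. The flow is unital if and only if
$\omega[g_\infty](I)=I$. In that case $\alpha^d$ is of type II$_0$ if
$\pi_t|_u\to0$ as $t\to0$ for each $u>0$. Two such $E_0$-semigroups of type
II$_0$ are cocycle conjugate if and only if there is a hyper maximal $q$-corner
between their $q$-weight maps.
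\end{thm}

A \emph{weight} will mean a positive normal functional on
$\mathfrak A(L^2(0,\infty))$. It has the form $\nu(A)=(f,(A\otimes I)f)$, where
$f:(0,\infty)\to N$ has total essential range in a separable Hilbert space $N$
and $\int g_\infty\|f\|^2<\infty$. The pair $(N,f)$ is unique up to a unitary.
The weight is \emph{unbounded} if $f\notin L^2$, and it is a \emph{type II
Powers weight} if also $\nu(g_\infty)=1$. Following \cite{JMP2}, $\nu$ is
\emph{strictly infinite} if it dominates no nonzero bounded weight.
Equivalently, $Af\notin L^2$ for every nonzero $A\in B(N)$.

Let $\phi$ be unital and $q$-positive, and let $\nu$ be a type II Powers
weight. For $\omega=\phi\otimes\nu$ we have
$\pi_t=\phi(I+\nu(\Lambda_t)\phi)^{-1}\otimes\nu|_t$. For $t\le u$, the norm of
$\pi_t|_u$ is $\nu|_u(I)/(1+\nu(\Lambda_t))$, which is at most $1$ and tends to
$0$ with $t$. So, as in \cite[Corollary 3.3]{J1}, the \emph{boundary weight
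double} $(\phi,\nu)$ \emph{induces} an $E_0$-semigroup of type II$_0$. Objects
attached to a second double $(\psi,\eta)$ will carry primes.

\subsection{Semigroups and their perturbations}
Let $X=B(K)_*$. A \emph{semigroup} on $B(K)$ will be an exponentially bounded
family $(S_s)_{s>0}$ with $S_sS_t=S_{s+t}$ which is strongly continuous on
$(0,\infty)$. Weak measurability implies this continuity
(\cite[Theorems 3.5.3 and 10.2.3]{HP}). We assume no continuity at $0$. A
\emph{Markov semigroup} is a unital CP semigroup.

The Laplace transforms $R_p=\int_0^\infty e^{-ps}S_s\,ds$ satisfy the resolvent
identity, so the Post--Widder formula reads
$S_s=\lim_n(\frac ns R_{n/s})^{n+1}$. Hence complete positivity, and domination
between CP semigroups, can be tested on $R_p$ for large $p$. The space
\[
X_S=\{\tau\in X:\ \tau S_s\to\tau\text{ as }s\to0\}
\]
is the closure of $XR_p$. It contains every $\tau S_s$, and $S$ acts on it as a
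$C_0$-semigroup.

For a bounded map $Z$ on $B(K)$, the Dyson series defines a semigroup $S^Z$,
the unique locally bounded solution of
\begin{equation}\label{duhamel}
S^Z_s=S_s+\int_0^sS_rZS^Z_{s-r}\,dr .
\end{equation}
It also satisfies this equation with $S$ and $S^Z$ exchanged under the
integral, and its Laplace transform is $(I-R_pZ)^{-1}R_p$ for large $p$. Thus
$X_{S^Z}=X_S$, $(S^Z)^{Z'}=S^{Z+Z'}$, and $S_s^{a}=e^{as}S_s$ for scalars $a$.
The series shows that $S^Z$ depends only on the maps $S_rZS_s$, and that
$S_s^{Z_n}\to S_s^Z$ strongly if $Z_n\to Z$ strongly. If $S$ and $S^{-Z}$ decay
exponentially, then integrating the two equations gives
\begin{equation}\label{integral}
\int_0^\infty S^{-Z}_s\,ds=(I+R_0Z)^{-1}R_0 ,
\end{equation}
the inverse being $I-(\int_0^\infty S_s^{-Z}ds)Z$.

If $S$ and $Z$ are CP, then $S^Z\ge S$. If $S$ is CP and
$\Delta_y(A)=yA+Ay^*$, then $S^{\Delta_y}$ is CP, because $\Delta_y$ is the
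norm limit of $n\Ad(I+y/n)-n$.

\section{Our results}

\subsection{The structure of a $q$-positive map}
The following observation replaces finite dimensionality in our limit
arguments.

\begin{lem}\label{compact}
A sequence of CP block maps $\Psi_n$ whose diagonal entries are dominated by
strongly convergent sequences has a strongly convergent subsequence.
\end{lem}

\begin{proof}
A bounded set of positive normal functionals is relatively norm compact if and
only if its members are uniformly small on $I-\Pi$ for suitable finite rank
projections $\Pi$. Taking $\Pi$ block diagonal, we see that $\{\tau\Psi_n\}$ is
relatively compact for each $\tau\ge0$. Now use a diagonal argument.
\end{proof}

The next proof follows Arendt's method for spaces with the Radon--Nikodym
property (\cite{Arendt}).

\begin{lem}\label{semigroup}
Let $\Phi$ be $q$-positive, put $R_p=\Phi(I+p\Phi)^{-1}$, and suppose
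$\|pR_p\|\le1$ for all $p>0$. Then $R_p$ is the Laplace transform of a unique
contractive CP semigroup $S$. In particular,
$\phi=\int_0^\infty e^{-s}T_s\,ds$ defines a bijection between Markov
semigroups $T$ and unital $q$-positive maps $\phi$.
\end{lem}

\begin{proof}
By the resolvent identity and the Hille--Yosida theorem, $R_p$ restricts on
$\overline{X\Phi}$ to the resolvent of the generator $\cA$ of a contractive
$C_0$-semigroup $Q$. For $\tau\in X$, the function $s\mapsto\tau R_1Q_s$ is
Lipschitz, being the limit as $p\to\infty$ of the functions
$p\tau R_pR_1Q_s$, whose derivatives are bounded by $2\|\tau\|$. Since $X$ is a
separable dual space, this function is differentiable almost everywhere. Hence
$\tau R_1Q_s$ lies in the domain of $\cA$ for every $s>0$.

Put $\tau S_s=\tau R_1Q_s(I-\cA)$. Then $S_{s+t}=S_sQ_t=S_sS_t$, so $S$ is
continuous on $(0,\infty)$. Also $S_sR_p=R_pQ_s$, so $S_s=\lim_p pR_pQ_s$
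strongly. The exponential formula for $Q_s$ now shows that $S_s$ is a CP
contraction, and dominated convergence shows that $S$ has Laplace transform
$R_p$.

If $\Phi$ is unital, then $R_p(I)=I/(1+p)$, so the norm condition holds and
$T_s=e^sS_s$ is Markov. The converse follows from the resolvent identity.
\end{proof}

\begin{prop}\label{structure}
Let $S$ be a nonzero contractive CP semigroup on $B(K)$. There are a countable
set $V$, a decomposition $K=K_0\oplus\bigoplus_{v\in V}K_v\otimes H_v$, and
faithful normal states $\rho_v$ on $B(H_v)$ with the following properties. Let
$e_v$ be the projection onto $K_v\otimes H_v\neq0$, let $e=\sum_v e_v$, and put
\[
L(A)=\bigoplus_{v\in V}(\id\otimes\rho_v)(e_vAe_v)\otimes I,\qquad
M=B(K_0)\oplus\bigoplus_{v\in V}B(K_v)\otimes I .
\]
\begin{enumerate}[(i)]
\item $X_S=XL$. The map $L$ is determined by $X_S$, and it is the strong limit
of $\Ad e\circ pR_p$ as $p\to\infty$.
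\item $S_s=S_sL$, and the range of $S_s$ lies in $M$.
\item Every CP semigroup $P\le S$ satisfies $P_s=P_sL$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_0$ be the composition of a faithful normal state with $R_1$, and let
$e$ be its support. Then $R_1(I-e)=0$, so $e$ is the support of $X_S$. If
$0\le\tau\le\tau_0$, then $p\tau R_p\le p\tau_0R_p\to\tau_0$. Such $\tau$ span
a dense subspace of $B(eK)_*$. As in Lemma \ref{compact}, every sequence
$p\to\infty$ therefore has a subsequence along which $\Ad e\circ pR_p$
converges strongly to a CP contraction $L$. We have $XL\subset X_S$ and
$\tau L=\tau$ on $X_S$. So $L$ is idempotent, $L=L\circ\Ad e$, and $L$
preserves the faithful functional $\tau_0$ on $B(eK)$. In particular $L(e)=e$.

If $L(A)=A$, then $L(A^*A)-A^*A$ is positive and annihilated by $\tau_0$, hence
zero. Thus $L$ is a faithful normal conditional expectation of $B(eK)$ onto a
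von Neumann subalgebra. By \cite{Tom}, such a subalgebra is a direct sum of
type I factors, so $L$ has the stated form. On $B(eK)$ it is the orthogonal
projection, for the inner product $\tau_0(A^*B)$, whose kernel is the
annihilator of $X_S$. This determines $L$ and proves (i).

Since $XS_s\subset X_S$, we have $S_s=S_sL$. Let $A$ be in the range of $S_s$,
and put $B=L(A)$. Then $pR_p(B)=pR_p(A)\to A$ weakly, so $B=eAe$. For
$k\in eK$, the Schwarz inequality gives
\[
\|Ak\|^2\le\lim_p\,(k,pR_p(B^*B)k)=\|Bk\|^2 .
\]
Hence $(I-e)Ae=0$. The same holds for $A^*$, so $A\in M$.

For (iii), let $\tau\in X_P$ be positive. Then
$\|\tau S_s-\tau P_s\|\le\|\tau\|-\|\tau P_s\|\to0$, so $\tau\in X_S$. Apply
this to $\tau=\sigma P_r$ with $\sigma\ge0$.
\end{proof}

We call the elements of $V$ \emph{vertices}. The \emph{label} of $v$ is the
eigenvalue list of $\rho_v$, that is, the decreasing finite or infinite
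sequence of eigenvalues of its density operator.

\medskip
{\bf Remark 1:} Let $\Theta=[T,\Gamma,T']$ be a block Markov semigroup, and let
$\tL$ and $\tM$ be the objects given by Proposition \ref{structure} for
$\Theta$. By (i), $\tL$ is a block map with diagonal entries $L$ and $L'$. Its
range contains $e\oplus0$, so its summands are $B(K_v\oplus K'_v)\otimes I$.
The vertices of $T$ are those with $K_v\ne0$, and the vertices of $T'$ are
those with $K'_v\ne0$, with the same states $\rho_v$. We call $v$ \emph{linked}
if both spaces are nonzero. If all vertices are linked, we obtain a label
preserving bijection between the vertices of $T$ and $T'$. The same remarks
apply if the diagonal entries are exponentially damped Markov semigroups.
\medskip

For a bounded function $z$ on the vertices, $T^z$ and $\Gamma^z$ denote the
perturbations by left multiplication by $\sum z_ve_v$. Only the values at
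linked vertices affect $\Gamma^z$. We write $1_v$ for the indicator of $v$.

\begin{lem}\label{pert}
In the setting of Remark 1, let $[P,\gamma,P']$ be a CP semigroup which is
unchanged by composition on the right with $\tL$. Let $z,z',y$ be bounded
functions on the vertices, with $z,z'$ real and $2\re y\le z+z'$ at linked
vertices. Then $[P^z,\gamma^y,P'^{z'}]$ is CP. Moreover, $P^z$ is increasing in
$z$.
\end{lem}

\begin{proof}
Changing $y$ at unlinked vertices, we may assume $w=z+z'-2\re y\ge0$
everywhere. When followed by $\tL$, the perturbing map agrees with
\[
\Delta_{(y-z'/2)\oplus(z'/2)}+\Ad(w^{1/2}\oplus0),
\]
and both summands preserve complete positivity. The last assertion holds
because $L(zA)=L(z^{1/2}Az^{1/2})$ for $z\ge0$.
\end{proof}

\subsection{The labelled product system}
Let $T$ be a Markov semigroup on $B(K)$. We apply the construction of Bhat and
Skeide (\cite{BS}) to its restriction to
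$M\cong\bigoplus_{v\in V\cup\{0\}}B(K_v)$. For matrices of Hilbert spaces
indexed by $V\cup\{0\}$, put
\[
(D\odot D')(v,w)=\bigoplus_uD(v,u)\otimes D'(u,w).
\]
We use the same notation for columns, and for operators, which always act entry
by entry. Let $\bK$ be the column $(K_v)$. The minimal Stinespring
representations of the components $B(K_w)\to B(K_v)$ of $T_s$ give a matrix
$D_s$ and an isometry $W_s:\bK\to D_s\odot\bK$ with
\[
T_s(A)=W_s^*(I\odot A)W_s\qquad(A\in M).
\]
Note that $D_s(v,0)=0$. The semigroup law gives embeddings
$D_{s+t}\subset D_s\odot D_t$ under which $W_{s+t}=(I\odot W_t)W_s$.

Let $E_s$ be the inductive limit of $D_{s_1}\odot\dots\odot D_{s_k}$ over the
partitions $s=s_1+\dots+s_k$. Let $\cK$ be the inductive limit, as
$s\to\infty$, of $E_s\odot\bK$ under the isometries $I\odot W_t$. Then
\[
E_{s+t}=E_s\odot E_t,\qquad \bK\subset\cK=E_s\odot\cK .
\]
We call $E$, together with the labels of the vertices, the \emph{labelled
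product system} of $T$, and we call $\cK$ its \emph{dilation space}. If $T$
corresponds to $\phi$, we write $E^\phi$ and $\cK^\phi$.

Suppose that the vertices of $T$ and $T'$ are identified by a label preserving
bijection, and match the index $0$ with $0$. Identifying $(H_v,\rho_v)$ with
$(H'_v,\rho'_v)$, we obtain $\tL$ and $\tM$ on $K\oplus K'$. A \emph{morphism}
$G:E'\to E$ is a family of contractions $G_s:E'_s\to E_s$ with
$G_{s+t}=G_s\odot G_t$. Its \emph{corner} is
\[
\Gamma_s(B)=W_s^*(G_s\odot B)W'_s,\qquad
B\in\textstyle\bigoplus_vB(K'_v,K_v),
\]
extended to $B(K',K)$ by composing with $\tL$. We call $G$ \emph{measurable} if
$\Gamma_s$ is weakly measurable in $s$.

\begin{defn}\label{iso}
An \emph{isomorphism} of labelled product systems is a label preserving
bijection of the vertices together with a measurable unitary morphism $G$. The
pairs $(E,\cK)$ and $(E',\cK')$ are \emph{isomorphic} if $G$ can be chosen so
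that some unitary $Y:\cK'\to\cK$ satisfies $Y=G_s\odot Y$ for all $s>0$.
\end{defn}

Part (i) below is the usual correspondence between subordinates, corners and
morphisms (see \cite{BS}, \cite[Section 3]{P1}, \cite{BM}). We give the proof
to make clear that it uses no continuity.

\begin{lem}\label{morph}
Identify the vertices of $T$ and $T'$ as above.
\begin{enumerate}[(i)]
\item The CP semigroups $[P,\Gamma,P']$ on $\tM$, not assumed continuous, with
$P\le T$ and $P'\le T'$ correspond, entry by entry, to the positive matrices of
morphisms $\left(\begin{smallmatrix}A&G\\G^*&A'\end{smallmatrix}\right)$.
\item Positive morphisms $E\to E$ are measurable. If $G$ is measurable, then
the partial isometries in the polar decompositions of the $G_s$ form a
measurable morphism.
\item Let $\Gamma$ be the corner of an isomorphism. If $[P,\Gamma,P']$ is a CP
semigroup on $B(K\oplus K')$ with $P\le T$ and $P'\le T'$, then $P=T$ and
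$P'=T'$. All vertices of $[T,\Gamma,T']$ are linked.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma \ref{RN} gives unique contractions $G^0_s:D'_s\to D_s$ representing
$\Gamma_s$. By uniqueness, $G^0_s\odot G^0_t$ compresses to $G^0_{s+t}$. The
products $G^0_{s_1}\odot\dots\odot G^0_{s_k}$ therefore define a morphism, and
it is the only one with corner $\Gamma$. The same applies to $P$ and $P'$. On
each partition, the resulting $2\times2$ matrix is a compression of a product
of positive operators under $\odot$, so it is positive. The converse is
immediate.

(ii) Let $A$ be positive and let $G$ be measurable, with corner $\Gamma$. Let
$\check\Gamma$ be the corner of $AG$. For unit vectors $k\in K_v$ and
$k'\in K'_v$, the function $m(s)=(W_sk,(A_s\odot I)W_sk)$ is nonincreasing.
Since $0\le A_r\odot(I-A_{s-r})\le I$, we have
\[
\big|\big(k,(\check\Gamma_s-\check\Gamma_r\Gamma_{s-r})(B)k'\big)\big|
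\le\|B\|\,(m(r)-m(s))^{1/2}\qquad(0<r<s).
\]
Take for $r$ the largest multiple of $2^{-n}$ below $s$. Off the countably many
discontinuities of $m$, this exhibits $(k,\check\Gamma_s(B)k')$ as a limit of
measurable functions. So $AG$ is measurable, and the case $G=I$ shows that $A$
is. In particular, each $(GG^*)^nG$ is measurable. The polar part of $G_s$ is
multiplicative, and it is the strong operator limit of $q_n(G_sG_s^*)G_s$ for
polynomials $q_n$ independent of $s$.

(iii) By Proposition \ref{structure}(iii), $[P,\Gamma,P']$ is unchanged by
composition on the right with $\tL$. Compose it on the left with the faithful
conditional expectation onto $\tM$ given by $\tL$ plus the compression to
$K_0\oplus K_0'$. The result is a semigroup as in (i), with the same corner.
Since $G$ is unitary, $A=I$ and $A'=I$. By faithfulness $P$ and $P'$ are
unital, so they equal $T$ and $T'$. If a vertex $v$ of $T$ were unlinked, then
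$[T^{-1_v},\Gamma,T']$ would be CP by Lemma \ref{pert}. But $T^{-1_v}\ne T$,
since their generators on $X_T$ differ. The same argument applies to $T'$.
\end{proof}

Let $\Gamma$ be a corner from $T$ to $T'$. A contraction $B$ fixed by every
$\Gamma_s$ is \emph{full} if $I$ is the only fixed point of $T$ between $BB^*$
and $I$, and the only fixed point of $T'$ between $B^*B$ and $I$.

\begin{lem}\label{full}
If $(G,Y)$ is an isomorphism of $(E',\cK')$ with $(E,\cK)$, then the corner of
$G$ has a full fixed point. Conversely, suppose that $G$ is a measurable
morphism, each $G_s$ is injective with dense range, and the corner of $G$ has a
full fixed point. Then the two pairs are isomorphic.
\end{lem}

\begin{proof}
Let $B:\bK'\to\bK$ be the compression of $Y$. It is fixed because
$Y=G_s\odot Y$. If $\Pi_s'$ is the projection onto $E'_s\odot\bK'$, then
$T_s(BB^*)$ is the compression of $Y\Pi'_sY^*$ to $\bK$, which tends to $I$.
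Similarly $T'_s(B^*B)\to I$. Hence $B$ is full.

Conversely, if $B$ is a fixed contraction, then the operators $G_s\odot B$ are
the compressions of a contraction $\hat B:\cK'\to\cK$, and
$\hat B=G_s\odot\hat B$. The range projection $\Pi$ of $\hat B$ satisfies
$\Pi=I\odot\Pi$. Its compression to $\bK$ is thus a fixed point of $T$ between
$BB^*$ and $I$. If $B$ is full, then $\Pi$ is the identity on $\bK$, hence on
each $E_s\odot\bK$, so $\Pi=I$. Likewise $\hat B$ is injective. The polar parts
of $G$ and $\hat B$ give the isomorphism.
\end{proof}

\subsection{Equivalence for weights}
Let $\nu$ and $\eta$ be unbounded weights, given by $(N,f)$ and $(N',f')$.

\begin{defn}\label{matched}
We write $\nu\sim\eta$ if $f-Yf'\in L^2$ for some unitary $Y:N'\to N$. We write
$\nu\approx\eta$ if $Yf-Y'f'\in L^2$ for some isometries $Y,Y'$ of $N,N'$ into
a common Hilbert space. Given a Markov semigroup $T$, or the corresponding map
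$\phi$, we say that $\nu$ and $\eta$ are \emph{matched} if either
\begin{enumerate}[(a)]
\item $\nu\sim\eta$, or
\item $\nu\approx\eta$, neither weight is strictly infinite, and every label of
$T$ is an infinite list.
\end{enumerate}
\end{defn}

Let $\rho_v$ have eigenvalues $\lambda_i$ and orthonormal eigenvectors
$\epsilon_i$, and put
\[
F_v(x)=\sum_i\lambda_i^{1/2}\epsilon_i\otimes(\epsilon_i\otimes f(x))
\in H_v\otimes(H_v\otimes N).
\]
Define $F'_v$ in the same way from $f'$. These functions give the minimal
Stinespring representations of $\rho_v\otimes\nu$ and $\rho_v\otimes\eta$, with
multiplicity spaces $H_v\otimes N$ and $H_v\otimes N'$. Operators between the
multiplicity spaces act on the factor in parentheses.

\begin{lem}\label{weights}
If for every vertex $v$ there is a unitary $C_v:H_v\otimes N'\to H_v\otimes N$
with $F_v-C_vF'_v\in L^2$, then $\nu$ and $\eta$ are matched. If they are
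matched, then such unitaries exist with $\sup_v\|F_v-C_vF'_v\|_{L^2}<\infty$.
\end{lem}

\begin{proof}
We first put the relation $\nu\approx\eta$ in a standard form. For $A=Y^*Y'$,
the functions $f-Af'$, $(I-A^*A)^{1/2}f'$ and $(I-AA^*)^{1/2}f$ lie in $L^2$,
and so does $(I-|A|)f'$. Identifying the initial and final spaces of the polar
part of $A$, we obtain
\begin{equation}\label{split}
N=N_1\oplus N_2,\quad N'=N_1\oplus N_2',\qquad f_1-f_1',\ f_2,\ f_2'\in L^2,
\end{equation}
where $N_2=\ker A^*$ and $N_2'=\ker A$. A closed subspace of $N_1$ on which the
component of $f$, or equivalently of $f'$, lies in $L^2$ can be moved from
$N_1$ to both $N_2$ and $N_2'$. If $\dim N_2=\dim N_2'$, then $\nu\sim\eta$.

Suppose the weights are matched. In case (a), take $C_v=I\otimes Y$. In case
(b), we can make $N_2$ and $N_2'$ both nonzero by moving a one dimensional
subspace. Let $C_v$ be the direct sum of the identity of $H_v\otimes N_1$ and
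any unitary between the infinite dimensional spaces $H_v\otimes N_2'$ and
$H_v\otimes N_2$. Then
$\|F_v-C_vF'_v\|\le\|f_1-f_1'\|+\|f_2\|+\|f_2'\|$.

Conversely, fix $v$ and let $C_{ij}:N'\to N$ be the entries of $C_v$. For each
$j$ we have $\epsilon_j\otimes f-C_v(\epsilon_j\otimes f')\in L^2$. So
$\nu\approx\eta$, with $A=C_{11}$, and for $i\ne j$ the functions $C_{ij}f'$,
$C_{ij}^*f$ and $(C_{jj}-A)f'$ lie in $L^2$. If either weight is strictly
infinite, then $C_v$ is diagonal and $\nu\sim\eta$. It remains to show that
$\nu\sim\eta$ if $\dim H_v<\infty$.

If every bounded operator $B$ with $Bf'\in L^2$ is compact, then
$C_v-I\otimes A$ is compact. Thus $A$ is Fredholm of index zero, and
$\dim N_2=\dim N_2'$. The same argument works with $f$ and $C_v^*$. Otherwise,
taking spectral subspaces, we find infinite dimensional closed subspaces of $N$
and $N'$ on which the components of $f$ and $f'$ lie in $L^2$. If $N_2$ or
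$N_2'$ is finite dimensional, then one of these meets $N_1$ in an infinite
dimensional subspace, which we move. So we can arrange
$\dim N_2=\dim N_2'=\infty$.
\end{proof}

\subsection{The $q$-corners between two doubles}
It is convenient to drop the normalization of the weights. For Markov
semigroups $T,T'$ with Laplace transforms $R_p,R'_p$ and unbounded weights
$\nu,\eta$, put
\[
\omega=R_{\nu(g_\infty)}\otimes\nu,\qquad
\omega'=R'_{\eta(g_\infty)}\otimes\eta,\qquad
a_t=\nu(\Lambda_t),\qquad a_t'=\eta(\Lambda_t).
\]
For normalized weights these are the maps $\phi\otimes\nu$ and
$\psi\otimes\eta$. Replacing $(T'_s,\eta)$ by $(T'_{cs},c\eta)$ does not change
$\omega'$. We call this \emph{rescaling by $c$}.

Let $\Theta=[T,\Gamma,T']$ be a block Markov semigroup. Let $\kappa$ be a CP
block map from $\mathfrak A(H\oplus H')$ into the range of $\tL$, with diagonal
entries $L\otimes\nu$ and $L'\otimes\eta$. By Lemma \ref{RN}, such maps
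correspond to families of contractions $C_v:H_v\otimes N'\to H_v\otimes N$
indexed by the linked vertices. The corner of $\kappa$ at $v$ is the slice map
by the functional $A\mapsto(F_v,(A\otimes C_v)F'_v)$. Put
\[
b_v(g)=\int g\,(F_v,C_vF'_v)\,dx,\qquad
d_v(g)=\tfrac12(\nu(g)+\eta(g))-\re b_v(g).
\]
Then
\begin{equation}\label{d}
2d_v(g)=\int g\,\Big(\|C_v^*F_v-F'_v\|^2+(F_v,(I-C_vC_v^*)F_v)\Big)dx ,
\end{equation}
which defines $d_v(g)\in[0,\infty]$ for every measurable $g\ge0$.

On $\tM$, the map $\kappa[g]$ multiplies the entries by $\nu(g)$, $b(g)$,
$\overline{b(g)}$, $\eta(g)$ and then applies $\tL$. By Proposition
\ref{structure}(ii), for $0<t\le\infty$ we therefore have
\begin{equation}\label{Thetat}
\Theta^{(t)}:=\Theta^{-\kappa[g_t]}
=[T^{-\nu(g_t)},\Gamma^{-b(g_t)},T'^{-\eta(g_t)}].
\end{equation}
For CP semigroups $P\le T$ and $P'\le T'$, Lemma \ref{pert} applies in both
directions and gives
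\begin{equation}\label{equiv}
[P^{-\nu(g_t)},\Gamma^{-b(g_t)},P'^{-\eta(g_t)}]\text{ is CP}
\iff[P,\Gamma^{d(g_t)},P']\text{ is CP}.
\end{equation}

We call $(\Theta,\kappa)$ a \emph{generating pair} if every $\Theta^{(t)}$ is
CP. In that case, put $\Omega=(\int_0^\infty\Theta^{(\infty)}_sds)\kappa$. Its
diagonal entries are $\omega$ and $\omega'$, and \eqref{integral} gives
\begin{equation}\label{pit}
(I+\Omega[\Lambda_t])^{-1}\Omega|_t
=\Big(\int_0^\infty\Theta^{(t)}_s\,ds\Big)\kappa|_t .
\end{equation}
This map is CP, and it is contractive because its diagonal entries are. So
$\Omega$ is a $q$-weight map, which we say is \emph{generated} by the pair. The
next lemma recovers the pair from $\Omega$.

\begin{lem}\label{limits}
Let $\Omega=[\omega,\ell,\omega']$ and $\Omega_1\le_q\Omega$ be block
$q$-weight maps. Suppose that $t_n\to0$ and $a'_{t_n}/a_{t_n}\to\theta$. If
$\theta=0$, then $\ell=0$. If $\theta=1$, then the following hold, with strong
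limits taken along suitable subsequences.
\begin{enumerate}[(i)]
\item The limits $\Phi=\lim\Omega[\Lambda_{t_n}]/a_{t_n}$ and
$\Phi_1=\lim\Omega_1[\Lambda_{t_n}]/a_{t_n}$ exist. They are the integrals over
$(0,\infty)$ of CP block semigroups $S$ and $S_1\le S$. The diagonal entries of
$S$ are $T^{-\nu(g_\infty)}$ and $T'^{-\eta(g_\infty)}$.
\item Let $\tL$ belong to $S$. The limits
\[
\kappa=\lim_{p\to\infty}p\tL(I+p\Phi)^{-1}\Omega,\qquad
\kappa_1=\lim_{p\to\infty}p\tL(I+p\Phi_1)^{-1}\Omega_1
\]
exist, and $0\le\kappa_1\le\kappa$. The diagonal entries of $\kappa$ are
$L\otimes\nu$ and $L'\otimes\eta$. Also $\Omega=\Phi\kappa$ and
$\Omega_1=\Phi_1\kappa_1$.
\item If $\kappa_1=\kappa$, then $S_1^{-\kappa[\Lambda_t]}$ is CP for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_u=(I+\Omega[\Lambda_u])^{-1}\Omega|_u$. If $0\le h\le\Lambda_u$, then
\[
I+\Omega[h]=(I+\Omega[\Lambda_u])(I-\pi_u[\Lambda_u-h]),\qquad
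\|\pi_u[\Lambda_u-h]\|\le e^{-u}.
\]
So $\Xi_h=(I+\Omega[h])^{-1}\Omega$ exists, and
$\Xi_h|_u=\sum_{k\ge0}\pi_u[\Lambda_u-h]^k\pi_u$. Letting $u\to0$ with $h$
fixed, we see that $\Xi_h$ is CP and dominates the corresponding CP map for
$\Omega_1$. Its diagonal entries are $R_{\nu(g_\infty+h)}\otimes\nu$ and
$R'_{\eta(g_\infty+h)}\otimes\eta$.

Let $\theta$ be $0$ or $1$. The limits $\Phi$ and $\Phi_1$ exist along a
subsequence by Lemma \ref{compact}. Fix $p\ge0$ and $0<t\le\infty$, and put
\[
h_n=\Lambda_t+p(\Lambda_{t_n}-\Lambda_t)/a_{t_n}.
\]
For large $n$ we have $0\le h_n\le\Lambda_{t_n}$, and
$\Omega[h_n]\to\Omega[\Lambda_t]+p\Phi$. The inverse of $I+\Omega[h_n]$ is
$I-\Xi_{h_n}[h_n]$, and the CP maps $\Xi_{h_n}[h_n]$ have convergent diagonal
entries. By Lemma \ref{compact}, these inverses have a strong limit point,
which must be a two-sided inverse of $I+\Omega[\Lambda_t]+p\Phi$. The same
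holds for $\Omega_1$, and we obtain
\begin{equation}\label{key}
0\le(I+\Omega_1[\Lambda_t]+p\Phi_1)^{-1}\Omega_1
\le(I+\Omega[\Lambda_t]+p\Phi)^{-1}\Omega .
\end{equation}

If $\theta=0$, then the second diagonal entry of $\Phi$ vanishes, and hence so
does its corner. With $t=\infty$, \eqref{key} says that
$[R_{\nu(g_\infty)+p}\otimes\nu,\ell,\omega']$ is CP. Letting $p\to\infty$
gives $\ell=0$.

Now let $\theta=1$. Take $t=\infty$ in \eqref{key}, evaluate on
$\,\cdot\otimes\Lambda_{t_n}/a_{t_n}$, and pass to the limit. This gives
$0\le(I+p\Phi_1)^{-1}\Phi_1\le(I+p\Phi)^{-1}\Phi$. The last map has diagonal
entries $R_{\nu(g_\infty)+p}$ and $R'_{\eta(g_\infty)+p}$, so its norm is at
most $1/p$. Lemma \ref{semigroup} yields (i).

The diagonal entries of $p\tL(I+p\Phi)^{-1}\Omega$ converge strongly to
$L\otimes\nu$ and $L'\otimes\eta$, since $XL=X_T$ and likewise for $T'$. So the
limits in (ii) exist by \eqref{key} and Lemma \ref{compact}. By Proposition
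\ref{structure}(iii) we have $\Phi_1\tL=\Phi_1$, whence
\[
\Phi_1\,p\tL(I+p\Phi_1)^{-1}\Omega_1=\Omega_1-(I+p\Phi_1)^{-1}\Omega_1 .
\]
The last term has norm $O(1/p)$ by \eqref{key}. Thus $\Omega_1=\Phi_1\kappa_1$,
and similarly $\Omega=\Phi\kappa$.

For (iii), we first show that the contractions $C_v$ of $\kappa$ have norm one.
From $\Omega=\Phi\kappa$ we get $\tau\kappa[\Lambda_{t_n}]/a_{t_n}\to\tau$ for
$\tau\in X\Phi$, and hence for all $\tau\in X\tL$. So
$b_v(\Lambda_{t_n})/a_{t_n}\to1$ at each linked vertex. Since
$|b_v(\Lambda_t)|\le\|C_v\|(a_ta'_t)^{1/2}$, we have $\|C_v\|=1$.

By minimality, we can therefore choose $\xi,\xi'\in H_v\otimes L^2(0,\infty)$,
vanishing near $x=0$, whose partial inner products with $F_v,F'_v$ are unit
vectors $\zeta\in H_v\otimes N$, $\zeta'\in H_v\otimes N'$ with
$(\zeta,C_v\zeta')$ as close to $1$ as we wish. At an unlinked vertex we choose
just one vector. Put $w(k\oplus k')=(k\otimes\xi)\oplus(k'\otimes\xi')$. For
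$A\in B(K_v\oplus K_v')$, the operator $\kappa(wAw^*)$ is $A$ with its
off-diagonal entries multiplied by $(\zeta,C_v\zeta')$ and its conjugate.
Summing over finite sets of vertices, we see that $\tL$ is a point-weak$^*$
limit of compositions of $\kappa$ with CP maps. Hence a map $\Xi$ is CP
whenever $\Xi=\Xi\tL$ and $\Xi\kappa$ is CP.

For large $p$, the Laplace transform of $S_1^{-\kappa[\Lambda_t]}$ is
\[
\Xi=(I+\Phi_1\kappa[\Lambda_t]+p\Phi_1)^{-1}\Phi_1 .
\]
If $\kappa_1=\kappa$, then $\Xi\kappa$ is CP by \eqref{key}. So $\Xi$ is CP,
which proves (iii).
\end{proof}

\begin{prop}\label{normalform}
Let $\ell$ be a nonzero $q$-corner from $\omega$ to $\omega'$. After rescaling
by some $c>0$, the map $[\omega,\ell,\omega']$ is generated by a pair
$(\Theta,\kappa)$. For every generating pair and every linked vertex $v$, we
have $d_v(1)<\infty$, and $\Gamma^{d(g_t)+r1_v}$ is a corner from $T$ to $T'$
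whenever $0\le r\le d_v(1-g_t)$.
\end{prop}

\begin{proof}
By Lemma \ref{limits} and symmetry, neither $0$ nor $\infty$ is a limit point
of $a'_t/a_t$ as $t\to0$. After rescaling, $1$ is a limit point. Apply the
lemma with $\Omega_1=\Omega$, and put $\Theta=S^{\kappa[g_\infty]}$. Its
diagonal entries are $T$ and $T'$, and it is CP by Lemma \ref{pert}, since
$d(g_\infty)\ge0$. By (iii), each $\Theta^{(t)}=S^{-\kappa[\Lambda_t]}$ is CP.
So $(\Theta,\kappa)$ is a generating pair, and it generates $\Phi\kappa=\Omega$.

For any generating pair, $\Gamma^{d(g_u)}$ is a corner from $T$ to $T'$ by
\eqref{equiv}. By Lemma \ref{pert}, so is $\Gamma^y$ for bounded real
$y\le d(g_u)$. Take $y=d(g_t)+\min\{r,d_v(g_u-g_t)\}1_v$ with $u<t$, and let
$u\to0$. This proves the last assertion for finite $r$.

Suppose $d_v(1)=\infty$. Then $\Gamma^{r1_v}$ is contractive for every $r>0$.
The off-diagonal part of $X_\Theta$ is the $\ell^1$-sum of the spaces
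$B(K'_w,K_w)_*$ over the linked vertices $w$, and $\Gamma$ acts on it as a
$C_0$-semigroup. Choose $\tau$ in the domain of its generator $\cA$ with
component $\tau_v\ne0$. As $s\to0$,
\[
\|\tau\|\ge\|\tau+sr\tau_v+s\tau\cA\|-o(s)
\ge\|\tau\|+sr\|\tau_v\|-s\|\tau\cA\|-o(s).
\]
So $r\|\tau_v\|\le\|\tau\cA\|$ for all $r$, a contradiction.
\end{proof}

\begin{prop}\label{necessary}
Suppose $(\Theta,\kappa)$ generates $\Omega=[\omega,\ell,\omega']$ and $\ell$
is hyper maximal. Then all vertices are linked, every $C_v$ is unitary, and the
morphism $G$ with corner $\Gamma$ consists of injective operators with dense
range.
\end{prop}

\begin{proof}
We use the following principle three times. Let $\kappa_1\le\kappa$ be a CP
block map into the range of $\tL$, and let $S_1$ be a block semigroup. Suppose
that they have the same corners as $\kappa$ and $\Theta^{(\infty)}$, and that
\begin{equation}\label{sub}
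0\le S_1^{-\kappa_1[\Lambda_t]}\le\Theta^{(t)}\qquad(0<t\le\infty).
\end{equation}
Then $\kappa_1=\kappa$ and $S_1=\Theta^{(\infty)}$. Indeed, let $\Phi_1\le\Phi$
be the integrals of $S_1$ and $\Theta^{(\infty)}$. By \eqref{integral} and
\eqref{pit}, $\Phi_1\kappa_1$ is a $q$-weight map with
$\Phi_1\kappa_1\le_q\Omega$. Its corner is $\ell$, so
$\Phi_1\kappa_1=\Phi\kappa_1=\Phi\kappa$. Since $X\Phi$ is dense in $X\tL$, we
get $\kappa_1=\kappa$. Evaluating at $I\otimes g_\infty$ then gives
$(\Phi-\Phi_1)(e\oplus e')=0$, so $\Phi_1=\Phi$.

In each application, $S_1$ differs from $\Theta^{(\infty)}$ only in its first
diagonal entry. The symmetric conclusions follow by exchanging the two doubles.

Suppose $v$ is an unlinked vertex of $T$. Take $\kappa_1=\kappa$, and let the
first entry of $S_1$ be $T^{-\nu(g_\infty)-1_v}$. Lemma \ref{pert} gives
\eqref{sub}, yet $S_1\ne\Theta^{(\infty)}$. So all vertices are linked.

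Next fix $v$, and put $\mu(A)=(F_v,(A\otimes(I-C_vC_v^*))F_v)$. By \eqref{d} we
have $\mu(g)\le2d_v(g)$ for $g\ge0$, so $\mu$ is bounded. Form $\kappa_1$ by
subtracting $\id\otimes\mu$ from the component at $v$ of the first entry of
$\kappa$. It is CP by Lemma \ref{RN}. Let the first entry of $S_1$ be
$T^{-\nu(g_\infty)-\mu(\Lambda)1_v}$. With $r=\mu(1-g_t)$, we find
\[
S_1^{-\kappa_1[\Lambda_t]}
=[T^{-\nu(g_t)-r1_v},\Gamma^{-b(g_t)},T'^{-\eta(g_t)}].
\]
Since $r/2\le d_v(1-g_t)$, the semigroup $[T,\Gamma^{d(g_t)+r1_v/2},T']$ is CP
by Proposition \ref{normalform}. Applying Lemma \ref{pert} to it gives
\eqref{sub}. Thus $\mu=0$, that is, $C_vC_v^*=I$.

Finally, let $A_s$ be the range projection of $G_s$. This is a positive
morphism, so by Lemma \ref{morph} it defines a semigroup $P\le T$ for which
$[P,\Gamma,T']$ is CP. Let $\check G$ be the morphism with corner
$\Gamma^{d(g_t)}$. For a large scalar $a$, the semigroup
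$[P^a,\Gamma^{d(g_t)},T']$ is CP by Lemma \ref{pert}. Multiplying by $e^{-as}$
and using Lemma \ref{morph}(i), we get $\check G_s\check G_s^*\le e^{as}A_s$.
Since $\check G_s$ is a contraction and $A_s$ is a projection,
$\check G_s\check G_s^*\le A_s$. Hence $[P,\Gamma^{d(g_t)},T']$ is CP. By
\eqref{equiv}, condition \eqref{sub} holds with $\kappa_1=\kappa$ and first
entry $P^{-\nu(g_\infty)}$. So $P=T$ and $A_s=I$.
\end{proof}

\begin{prop}\label{sufficient}
Let $\hat\Gamma$ be the corner of an isomorphism of the labelled product
systems of $T'$ and $T$. For the vertices of $[T,\hat\Gamma,T']$, let $C_v$ be
unitaries with $\sup_v\|F_v-C_vF'_v\|_{L^2}<\infty$, and let $\kappa$ be the
corresponding map. Put $\Gamma=\hat\Gamma^{-d(1)}$ and $\Theta=[T,\Gamma,T']$.
Then $(\Theta,\kappa)$ is a generating pair, and the $q$-corner which it
generates is hyper maximal.
\end{prop}

\begin{proof}
All vertices are linked by Lemma \ref{morph}(iii), and $d(1)$ is bounded by
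\eqref{d}. By Lemma \ref{pert}, both $\Gamma$ and
$\Gamma^{d(g_t)}=\hat\Gamma^{-d(1-g_t)}$ are corners from $T$ to $T'$.
Perturbation does not change $\tL$, so $(\Theta,\kappa)$ is a generating pair
by \eqref{equiv}. Let it generate $\Omega$, and let $\Omega_1\le_q\Omega$ be a
block $q$-weight map with the same corner.

Since $a_t\to\infty$ and $F_v-C_vF'_v$ is bounded in $L^2$, we have
$a'_t/a_t\to1$ and $\kappa[\Lambda_t]/a_t\to\tL$. Lemma \ref{limits}, applied
to $\Omega$ and $\Omega_1$, therefore returns $S=\Theta^{(\infty)}$ and the
given $\kappa$. The corners of $S_1$ and $\kappa_1$ agree with those of $S$ and
$\kappa$, because all these objects are computed entry by entry. The $C_v$ are
unitary, so $\kappa_1=\kappa$ by Lemma \ref{RN}.

Write the diagonal entries of $S_1$ as $P^{-\nu(g_\infty)}$ and
$P'^{-\eta(g_\infty)}$, where $P\le T$ and $P'\le T'$. Since $P_s=P_sL$ and
$P'_s=P'_sL'$, the semigroup $S_1^{-\kappa[\Lambda_t]}$ is the one on the left
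of \eqref{equiv}. It is CP by Lemma \ref{limits}(iii), so
$[P,\Gamma^{d(g_t)},P']$ is CP. As $t\to0$, we have $d(g_t)\to d(1)$ boundedly
and pointwise. Hence $[P,\hat\Gamma,P']$ is CP, and Lemma \ref{morph}(iii)
gives $P=T$ and $P'=T'$. Thus $\Omega_1=\Phi_1\kappa_1=\Omega$.
\end{proof}

\subsection{The classification}
We can now compare any two doubles.

\begin{thm}\label{main}
Let $K$ and $K'$ be separable Hilbert spaces, let $\phi$ and $\psi$ be unital
$q$-positive maps on $B(K)$ and $B(K')$, and let $\nu$ and $\eta$ be type II
Powers weights. The $E_0$-semigroups induced by $(\phi,\nu)$ and $(\psi,\eta)$
are cocycle conjugate if and only if, for some $c>0$,
\begin{enumerate}[(i)]
\item the labelled product systems $(E^\phi_s)_{s>0}$ and $(E^\psi_{cs})_{s>0}$
are isomorphic, and
\item the weights $\nu$ and $c\eta$ are matched.
\end{enumerate}
If $\nu=\eta$, the condition is simply that $E^\phi$ and $E^\psi$ are
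isomorphic.
\end{thm}

\begin{proof}
If the $E_0$-semigroups are cocycle conjugate, then Theorem \ref{powers} gives
a hyper maximal $q$-corner. It is nonzero, as $0$ is a $q$-subordinate of every
$q$-weight map. By Proposition \ref{normalform}, it comes from a generating
pair after rescaling by some $c$. By Proposition \ref{necessary} and Lemma
\ref{morph}(ii), the polar part of $G$ is an isomorphism, which gives (i). Each
$C_v$ is unitary and $\|F_v-C_vF'_v\|_{L^2}^2=2d_v(1)<\infty$, so Lemma
\ref{weights} gives (ii).

Conversely, assume (i) and (ii), and rescale by $c$. Lemma \ref{weights} and
Proposition \ref{sufficient} produce a hyper maximal $q$-corner, and Theorem
\ref{powers} applies.

Finally, $\nu\approx c\nu$ implies $(1-\sqrt c)\|f(\cdot)\|\in L^2$, which
forces $c=1$.
\end{proof}

\begin{thm}\label{conj}
Under the hypotheses of Theorem \ref{main}, the two $E_0$-semigroups are
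conjugate if and only if $\eta=\nu\circ\Ad e^{i\lambda x}$ for some
$\lambda\in\R$ and the pairs $(E^\phi,\cK^\phi)$ and $(E^\psi,\cK^\psi)$ are
isomorphic.
\end{thm}

\begin{proof}
Let $\alpha$ and $\beta$ be the two $CP$-flows. We begin with three
observations.

First, $\alpha$ is itself a Markov semigroup, with one vertex and $L=\id$. Its
minimal dilation is $\alpha^d_t(A)=I\otimes A$ on
$\cK^\alpha=E^\alpha_t\otimes\cK^\alpha$ (\cite{BS}). A unitary
$Y:\cK^\beta\to\cK^\alpha$ intertwines the dilations exactly when
$Y=G_t\otimes Y$ for unitaries $G_t$, and these then form a morphism with
continuous corner. By Lemma \ref{full}, $\alpha^d$ and $\beta^d$ are conjugate
if and only if the corner of some isomorphism $E^\beta\to E^\alpha$ has a full
fixed point.

Second, the flow property gives $W_tU_tk=u_t\otimes k$ for unit vectors
$u_t\in E_t^\alpha$, and tensoring with $u_t$ is a unit of $\alpha^d$. Let
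$\gamma$ be the corner of a measurable morphism $G:E^\beta\to E^\alpha$. Then
$[\alpha,\gamma,\beta]$ is a $CP$-flow if and only if $G_tu'_t=u_t$ for all
$t$. (Continuity at $0$ follows from the intertwining relation.) In that case
the associated $q$-corner is hyper maximal if and only if $G$ is unitary. One
direction is Lemma \ref{morph}(iii). For the other, $GG^*$ fixes $u$, so
replacing $\alpha$ by the subordinate belonging to $GG^*$ gives a $CP$-flow
with the same corner; the same applies to $G^*G$.

Third, let $(\Theta,\kappa)$ generate $\Omega$. We claim that the fixed points
of the flow of $\Omega$ are the operators $B\otimes1$ with $B$ fixed by
$\Theta$. By \eqref{res}, $A$ is fixed if and only if
$(I-J)(A)=\Omega(J(A))\otimes\Lambda$. We have
$(I-J)(B\otimes1)=B\otimes\Lambda$, and $I-J$ is injective because $J^k(I)$
decreases to $0$. So the fixed points are the operators $B\otimes1$ with
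$B=\Omega[g_\infty](B)$. With $S=\Theta^{(\infty)}$ and $Z=\kappa[g_\infty]$,
this equation reads $B=\int_0^\infty S_rZ(B)\,dr$. It is equivalent to
\[
B=S_s(B)+\int_0^sS_rZ(B)\,dr\qquad(s>0).
\]
By uniqueness in \eqref{duhamel}, this says that $B$ is fixed by $S^Z=\Theta$,
as claimed. In particular, the corner of the flow has a full fixed point if and
only if $\Gamma$ does.

We also note from \eqref{res} that conjugating $\beta$ by a unitary
$e^{i\lambda x}$ replaces $\eta$ by a modulation
$\eta\circ\Ad e^{\mp i\lambda x}$. It multiplies $u'_t$ by $e^{\pm i\lambda t}$
and does not change the conjugacy class of $\beta^d$.

Suppose now that $\alpha^d$ and $\beta^d$ are conjugate, and take an
isomorphism as in the first observation. Since $\alpha^d$ is of type II$_0$,
this isomorphism sends $u'_t$ to $e^{i\lambda t}u_t$ for some $\lambda\in\R$.
After modulating $\eta$ we may assume $\lambda=0$. We obtain a hyper maximal
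$q$-corner, which comes from a generating pair after rescaling by some $c$. The
corner $\Gamma$ of this pair has a full, hence nonzero, fixed point.

Let $\delta=\inf_vd_v(g_\infty)$. By \eqref{equiv} and Lemma \ref{pert},
$e^{\delta s}\Gamma_s$ is contractive, so $\delta=0$. By Proposition
\ref{necessary} the $C_v$ are unitary. Thus $\nu$ and $c\eta$, composed with
$\Ad g_\infty^{1/2}$, are the vector functionals of $g_\infty^{1/2}F_v$ and
$g_\infty^{1/2}C_vF'_v$. The norms of these vectors do not depend on $v$, and
their distance is $(2d_v(g_\infty))^{1/2}$. Hence $\nu=c\eta$, and
normalization gives $c=1$. Proposition \ref{necessary} and Lemma \ref{full}
show that the two pairs are isomorphic.

For the converse we may assume $\eta=\nu$. By Lemma \ref{full}, the corner
$\hat\Gamma$ of some isomorphism has a full fixed point. Apply Proposition
\ref{sufficient} with $C_v=I$, so that $\Gamma=\hat\Gamma$. By the second and
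third observations, the corner of the resulting flow belongs to an isomorphism
and has a full fixed point. By the first, $\alpha^d$ and $\beta^d$ are
conjugate.
\end{proof}

We finish with two extreme cases. Suppose first that $\phi$ is unital, CP and
idempotent, so that $T_s=\phi$ for all $s>0$. Let $m_v$ be the dimension of the
minimal Stinespring multiplicity space of the component $B(K_v)\to B(K_0)$ of
$\phi|_M$.

\begin{cor}\label{idem}
If $\phi$ and $\psi$ are idempotent, then $(\phi,\nu)$ and $(\psi,\eta)$ induce
cocycle conjugate $E_0$-semigroups if and only if some bijection of the
vertices preserves the labels and the numbers $m_v$, and $\nu$ is matched with
a positive multiple of $\eta$. For maps of rank one, the first condition says
that $\psi=\Ad U^*\circ\phi\circ\Ad U$ for some unitary $U:K'\to K$.
\end{cor}

\begin{proof}
Here $L\phi=L$. So for $v,w\in V$ we have $E_s(v,w)=\delta_{vw}\C$, while
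$E_s(0,v)$ is a fixed space of dimension $m_v$, with the obvious
multiplication. Now apply Theorem \ref{main}. If $\phi=\rho(\cdot)I$, then
there is one vertex, its label is the eigenvalue list of $\rho$, and $m_v$ is
the dimension of the kernel of the density operator. These data determine
$\rho$ up to a unitary.
\end{proof}

Taking $K$ and $K'$ finite dimensional, $\phi$ and $\psi$ of rank one, and
$\nu=\eta$ with $N=\C$, we recover the main theorem of \cite{J3}.

\medskip
{\bf Remark 2:} Case (b) of Definition \ref{matched} cannot be omitted. Let
$f_0\notin L^2$ be a scalar function with $\int g_\infty|f_0|^2<\infty$, and
let $h_1,h_2\in L^2$ be linearly independent. Let $\nu$ and $\eta$ be the
normalized weights given by multiples of $(f_0,h_1)$ and $(f_0,h_1,h_2)$. Then
$\nu\approx c\eta$ for some $c$, but $\dim N\ne\dim N'$. For
$\phi=\rho(\cdot)I$, the doubles $(\phi,\nu)$ and $(\phi,\eta)$ therefore
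induce cocycle conjugate $E_0$-semigroups if and only if the density operator
of $\rho$ has infinite rank.
\medskip

At the other extreme, $\phi$ is injective exactly when $X_T=X$, that is, when
$T_s\to\id$ as $s\to0$. Then $T$ has a minimal dilation to an $E_0$-semigroup
$T^d$.

\begin{cor}\label{embed}
If $\phi$ and $\psi$ are injective, then $(\phi,\nu)$ and $(\psi,\eta)$ induce
cocycle conjugate $E_0$-semigroups if and only if, for some $c>0$, we have
$\nu\sim c\eta$ and $T^d$ is cocycle conjugate to $(T'^d_{cs})_{s\ge0}$.

In particular, fix a type II Powers weight $\nu$. For any $E_0$-semigroup
$\vartheta$, let $\vartheta^\nu$ be the type II$_0$ $E_0$-semigroup induced by
$(\int_0^\infty e^{-s}\vartheta_s\,ds,\nu)$. Then $\vartheta^\nu$ and
$\vartheta'^\nu$ are cocycle conjugate if and only if $\vartheta$ and
$\vartheta'$ are, and they are conjugate if and only if $\vartheta$ and
$\vartheta'$ are.
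\end{cor}

\begin{proof}
There is one vertex, with $H_v=\C$ and $K_0=0$, so matched weights are related
by $\sim$. As in the proof of Theorem \ref{conj}, $T^d_s(A)=I\otimes A$ on
$\cK=E_s\otimes\cK$, and conjugacy of $T^d$ and $T'^d$ amounts to isomorphism
of the pairs $(E,\cK)$ and $(E',\cK')$. A cocycle conjugacy gives a unitary
morphism with continuous corner. Conversely, by Lemma \ref{morph}(iii) the
corner of an isomorphism admits no smaller diagonal entries, and it is
continuous at $0$ because the vertex is linked. By \cite[Section 3]{P1}, the
existence of such a hyper maximal corner implies that $T^d$ and $T'^d$ are
cocycle conjugate. Now apply Theorems \ref{main} and \ref{conj}.
\end{proof}

\end{document}
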